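\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Flux}{Flux}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\g}{\mathfrak g}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title{Abelian extensions, prequantization\\ and left translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Vizman realizes the abelian extensions of a simply connected
regular Lie group as pull-backs of a prequantization extension of
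diffeomorphism groups. We give a short proof, in which the extension acts on
itself by left translations. The proof gives the isomorphism explicitly and
works for every connected Lie group. The prequantization extension itself is
derived from Cartan's formula.
\end{abstract}


\section{Introduction}

Many Lie group extensions arise as symmetry groups of bundles with connection.
The classical case is due to Kostant \cite{K70} and Souriau \cite{S70}:
hamiltonian diffeomorphisms lift to a prequantum circle bundle, and the lifts
form a central extension. Neeb and Vizman \cite{NV03} carried this over to
infinite dimensional base and fiber; see also \cite{DJNV}.

To reach non-central extensions, Vizman \cite{V} allowed the connection to be
preserved only up to a linear map. Let $\Gamma$ be a discrete subgroup of a
Mackey complete locally convex space $V$, and let $A=V/\Gamma$. For a principal
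$A$-bundle $P\to M$ with connection $\theta$ and curvature $\omega$ she obtained
the {\it prequantization abelian extension}
\begin{equation}\label{ext}
1\to A\to\Diff^{\eq}(P,\theta)^A_0\stackrel{\pi}{\to}
\Diff^{\eq}_{\ex}(M,\omega)\to 1,
\end{equation}
whose terms are defined below. She then proved that each Lie group extension
$\hat G$ of a simply connected regular Lie group $G$ by $A$ is a pull-back of
such a sequence \cite[Theorem 5.2]{V}.

Her proof, the only one we know of, puts an equivariant connection on
$\hat G\to G$ and continues in three steps. A computation with a
$\mathrm{Lin}(\g,V)$-valued group cocycle shows that the infinitesimal flux of
the $G$-action vanishes. A general theorem makes the pull-back a Lie group and
determines its Lie algebra. Finally the classification in \cite{N04} identifies
the pull-back with $\hat G$, since the two have the same Lie algebra. The
hypotheses on $G$ enter in this last step.

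We keep her connection and replace the three steps by one observation:
{\it the left translations of $\hat G$ already belong to the middle group of
\eqref{ext}}. They define a morphism from the given extension to \eqref{ext}
which is the identity on $A$, and such a morphism is always a pull-back. No Lie
algebra cocycle and no integration theorem is involved, so $G$ need be neither
simply connected nor regular (Theorem \ref{main}).

We also prove that \eqref{ext} is exact, so no result of \cite{V} is assumed.
There exactness is obtained by way of a group of almost holonomy preserving
diffeomorphisms and an adaptation of \cite{NV03}. Here it follows from a single
formula for the flux.

The ingredients have a history. Central extensions of $G$ are treated as
prequantum bundles over $G$ by Tuynman and Wiegerinck \cite{TW87}; compare also
\cite[Chapter 4]{PS86}. A right equivariant version of the connection appears
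in Hekmati's paper \cite{H}. Our flux formula is the familiar expression
$[\varphi^*\alpha-\alpha]$ for the flux of an exact form $d\alpha$, whose
equivariant version is in \cite[Sect.~3]{V}, applied on $P$, where the curvature
becomes exact. A related description by differential characters is given in
\cite{DJNV}. Isotopies are lifted as in the Kostant--Souriau construction, by
adding a vertical correction to the horizontal lift.

Sect.~\ref{s2} contains the flux formula, Sect.~\ref{s3} the exactness of
\eqref{ext}, and Sect.~\ref{s4} the pull-back theorem. The appendix, on which
nothing else depends, recovers the Lie group structure on arbitrary pull-backs
\cite[Theorem 5.1]{V}.


\section{Flux of an isotopy}\label{s2}

Manifolds and Lie groups are modeled on locally convex spaces, and $V$,
$\Gamma$, $A$ are as above. We write $A$ multiplicatively, with quotient map
$\exp:V\to A$. Since $V$ is Mackey complete, integrals of smooth $V$-valued maps
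over compact intervals exist and depend smoothly on parameters, and the
Poincar\'e lemma holds on convex sets. Hence a closed $V$-valued 1--form $F$ with
zero periods on a connected manifold has the primitive $y\mapsto\int_{y_0}^yF$,
which is smooth in any parameters on which $F$ depends smoothly.

\paragraph{Connections.}
For a smooth map $f:N\to A$, let $\delta f\in\Omega^1(N,V)$ be the differential
of the local lifts of $f$ to $V$. This form is closed, its periods lie in
$\Gamma$, and it vanishes only if $f$ is locally constant.

Let $q:P\to M$ be a principal $A$-bundle over a connected manifold, so that $P$
is connected too. We denote the action by $\rho(a)y=a\cdot y$ and its generators
by $\dot\rho(v)$, $v\in V$. Let $\theta\in\Omega^1(P,V)$ be a connection, that
is, an $A$-invariant form with $\theta(\dot\rho(v))=v$. In a bundle chart with
coordinates $(x,a)\in U\times A$ it reads $\theta=q^*\alpha+\delta a$. The
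curvature $\omega\in\Omega^2(M,V)$ is locally $d\alpha$, so $d\theta=q^*\omega$.
The local expression gives
\begin{equation}\label{gauge}
(f\cdot\psi)^*\theta=\psi^*\theta+\delta f
\qquad\text{for smooth }\psi:N\to P,\ f:N\to A.
\end{equation}

\paragraph{Isotopies and their lifts.}
A curve of diffeomorphisms $\varphi_t$, $t\in[0,1]$, is {\it smooth} if both maps
$(t,x)\mapsto\varphi_t^{\pm1}(x)$ are smooth. The same definition applies to
curves in $\GL(V)$. A subscript $0$ on a group denotes the subgroup of endpoints
of smooth curves starting at the identity. By an {\it isotopy} we mean such a
curve $(\varphi_t,u_t)$ in
\[
\Diff^{\eq}(M,\omega)
=\{(\varphi,u)\in\Diff(M)\times\GL(V):\varphi^*\omega=u\cdot\omega\}.
\]
With $\delta^l\varphi_t=(T\varphi_t)^{-1}\dot\varphi_t$ and
$\delta^lu_t=u_t^{-1}\dot u_t$, its {\it flux forms} are
\[
F_t=\int_0^tu_s\cdot
\big(q^*i_{\delta^l\varphi_s}\omega-\delta^lu_s\cdot\theta\big)\,ds
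\in\Omega^1(P,V).
\]

A {\it lift} of the isotopy is a smooth map $(t,y)\mapsto\psi_t(y)$ from
$[0,1]\times P$ to $P$ with $\psi_0=\id$ and $q\circ\psi_t=\varphi_t\circ q$.
There is always the horizontal lift, characterized by $\theta(\dot\psi_t)=0$.
Indeed, in a bundle chart the horizontal lift of a curve $c$ is given by
$a(t)=a(t_0)\exp(-\int_{t_0}^tc^*\alpha)$. Finitely many charts cover the curve
$t\mapsto\varphi_t(q(y))$, and the same charts serve for all points near $y$.

\begin{lemma}\label{cartan}
For every lift $\psi_t$ of an isotopy $(\varphi_t,u_t)$,
\begin{equation}\label{flux}
F_t=\psi_t^*\theta-u_t\cdot\theta-d\int_0^t\theta(\dot\psi_s)\,ds.
\end{equation}
\end{lemma}

\begin{proof}
By Cartan's formula and $d\theta=q^*\omega$,
\[
\tfrac{d}{dt}\psi_t^*\theta-d\big(\theta(\dot\psi_t)\big)
=d\theta(\dot\psi_t,T\psi_t\,\cdot\,)
=q^*i_{\delta^l\varphi_t}\varphi_t^*\omega
=u_t\cdot q^*i_{\delta^l\varphi_t}\omega.
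\]
Subtract $\dot u_t\cdot\theta$ and integrate.
\end{proof}

By \eqref{flux} the forms $F_t$ are closed. Let $H^1(P,\Gamma)\subset H^1(P,V)$
consist of the de Rham classes with periods in $\Gamma$. Two smooth maps $P\to P$
covering $\varphi_t$ differ by a factor $f:P\to A$, so \eqref{gauge} and
\eqref{flux} show that
\[
\Flux^{\eq}(\varphi_t,u_t)=[F_t]\bmod H^1(P,\Gamma)
\]
depends only on the element $(\varphi_t,u_t)$. This is the flux of \cite{V}.
As there, the set $\Diff^{\eq}_{\ex}(M,\omega)$ of {\it equi-hamiltonian
diffeomorphisms} is the identity component of its zero set. Thus it consists of
the endpoints of those isotopies for which every $F_t$ has its periods in
$\Gamma$.


\section{Prequantization abelian extension}\label{s3}

The group $\Diff^{\eq}(P,\theta)^A$ of {\it equi-quantomorphisms} consists of the
$\psi\in\Diff(P)$ such that
\[
q\circ\psi=\varphi\circ q\quad\text{and}\quad\psi^*\theta=u\cdot\theta
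\]
for some $\varphi\in\Diff(M)$ and $u\in\GL(V)$. Applying $d$ gives
$\varphi^*\omega=u\cdot\omega$. We have $\varphi=q\circ\psi\circ s$ for local
sections $s$, and $u(v)=(\psi^*\theta)(\dot\rho(v))$. Hence
$\pi(\psi)=(\varphi,u)$ is a well defined homomorphism to
$\Diff^{\eq}(M,\omega)$, and it takes smooth curves to smooth curves.

\begin{proposition}\label{easy}
The kernel of $\pi$ is $\rho(A)$. It lies in $\Diff^{\eq}(P,\theta)^A_0$, and
$\pi$ maps this group into $\Diff^{\eq}_{\ex}(M,\omega)$.
\end{proposition}

\begin{proof}
A map covering $\id_M$ has the form $f\cdot\id_P$. By \eqref{gauge} it preserves
$\theta$ exactly when $f$ is constant. The curve $\rho(\exp tv)$ joins the
identity to $\rho(\exp v)$. A smooth curve $\psi_t$ of equi-quantomorphisms with
$\psi_0=\id$ is a lift of the isotopy $\pi(\psi_t)$, whose flux forms are
therefore exact by \eqref{flux}.
\end{proof}

\begin{theorem}\label{exact}
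The image of $\Diff^{\eq}(P,\theta)^A_0$ under $\pi$ is
$\Diff^{\eq}_{\ex}(M,\omega)$. Hence the latter is a group and \eqref{ext} is
exact. The induced action of $(\varphi,u)$ on $A$ is $\exp v\mapsto\exp u(v)$.
\end{theorem}

\begin{proof}
Let $(\varphi_t,u_t)$ be an isotopy whose flux forms have periods in $\Gamma$.
Each period is continuous in $t$ and zero at $t=0$, so it vanishes, $\Gamma$
being discrete. Thus $F_t=dh_t$ with $h_t(y)=\int_{y_0}^yF_t$. Let $\psi_t$ be the
horizontal lift and put
\[
\chi_t=\exp(-h_t)\cdot\psi_t.
\]
This is again a lift, and $\chi_t^*\theta=\psi_t^*\theta-F_t=u_t\cdot\theta$ by
\eqref{gauge} and \eqref{flux}.

It remains to invert $\chi_t$ smoothly. For fixed $t$ and $y$ write
$\chi_t(a\cdot y)=f(a)\cdot\chi_t(y)$, where $f:A\to A$ and $f(1)=1$. Pulling back
$\theta$ by both sides gives $u_t\cdot\delta a=\delta f$, so
\begin{equation}\label{fiber}
\chi_t(\exp v\cdot y)=\exp u_t(v)\cdot\chi_t(y),\qquad v\in V.
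\end{equation}
For $\gamma\in\Gamma$ this forces $u_t(\gamma)\in\Gamma$, hence
$u_t(\gamma)=\gamma$ by continuity. So $u_t$ induces a smooth curve $\bar u_t$ of
automorphisms of $A$. By \eqref{fiber}, in bundle charts
$\chi_t(x,a)=(\varphi_t(x),k_t(x)\bar u_t(a))$, with $k_t(x)\in A$ smooth in
$(t,x)$. Therefore $\chi_t$ is bijective, and its inverse
\[
(x,a)\mapsto\Big(\varphi_t^{-1}(x),\
\bar u_t^{-1}\big(k_t(\varphi_t^{-1}(x))^{-1}a\big)\Big)
\]
is smooth in $(t,x,a)$. Thus $\chi_1\in\Diff^{\eq}(P,\theta)^A_0$ and
$\pi(\chi_1)=(\varphi_1,u_1)$. The action on $A$ is read off from \eqref{fiber}.
\end{proof}


\section{Group extensions via left translations}\label{s4}

Let a Lie group $G$ act smoothly on $M$ by $\lambda$, and smoothly and linearly
on $V$ by $b$, with $(\lambda_g,b_g)\in\Diff^{\eq}_{\ex}(M,\omega)$ for all $g$.
The {\it pull-back} of \eqref{ext} by $(\lambda,b)$ is the extension
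\[
E=\{(g,\psi)\in G\times\Diff^{\eq}(P,\theta)^A_0:\pi(\psi)=(\lambda_g,b_g)\}
\]
of $G$ by $A$. Fix $y_0\in P$ over $x_0\in M$. The map
\begin{equation}\label{chart}
E\to\{(g,y)\in G\times P:q(y)=\lambda_g(x_0)\},\qquad
(g,\psi)\mapsto(g,\psi(y_0)),
\end{equation}
is bijective, since it is $A$-equivariant and on both sides the fibers over $G$
are free $A$-orbits. Its target is the pull-back of the bundle $P$ by the orbit
map of $x_0$. As in \cite{NV03,V}, this defines the manifold structure of $E$.

Lie group extensions are understood to be smooth principal bundles \cite{N04}.
The normal subgroup may act from either side; we let it act from the left.

\begin{theorem}\label{main}
Let $1\to A\to\hat G\stackrel{q}{\to}G\to1$ be a Lie group extension of a
connected Lie group $G$ by $A=V/\Gamma$. Let $\lambda$ be the action of $G$ on
itself by left translations, and $b$ the action on $V$ induced by conjugation.
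Then the bundle $\hat G\to G$ has a connection $\theta$, with curvature $\omega$,
such that $(\lambda,b)$ takes values in $\Diff^{\eq}_{\ex}(G,\omega)$ and
\[
\Phi:\hat G\to E,\qquad\Phi(\hat g)=(q(\hat g),L_{\hat g}),
\qquad L_{\hat g}(y)=\hat gy,
\]
is an isomorphism of Lie group extensions onto the pull-back of \eqref{ext}.
\end{theorem}

\begin{proof}
For $\hat g$ over $g$ we have $b_g=\Ad_{\hat g}|_V$. A local section $s$ with
$s(e)=e$ gives a continuous projection $p=\id-T_es\circ T_eq$ of the Lie algebra
$\hat\g$ onto $V$. Following \cite{V}, put
\[
\theta(\xi)=b_{q(y)}\,p(y^{-1}\xi),\qquad\xi\in T_y\hat G.
\]
By construction
\begin{equation}\label{left}
q\circ L_{\hat g}=\lambda_g\circ q,\qquad L_{\hat g}^*\theta=b_g\cdot\theta.
\end{equation}
In particular $\theta$ is invariant under $\rho(a)=L_a$. Also
$y^{-1}\dot\rho(v)(y)=\Ad_y^{-1}v=b_{q(y)}^{-1}v$ lies in $V$, so
$\theta(\dot\rho(v))=v$. Thus $\theta$ is a connection.

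Now \eqref{left} says that $L_{\hat g}$ is an equi-quantomorphism with
$\pi(L_{\hat g})=(\lambda_g,b_g)$. It lies in the identity component, because
$\hat G$ is connected. By Proposition \ref{easy}, $(\lambda_g,b_g)$ is
equi-hamiltonian. So $E$ is defined and $\Phi$ is a homomorphism into $E$. It
induces the identity on $A$ and on $G$, hence it is bijective.

Finally take $y_0=e$. The orbit map of $x_0=e$ is $\id_G$, so the target of
\eqref{chart} is $\hat G$. The composite of $\Phi$ with \eqref{chart} is
$\hat g\mapsto L_{\hat g}(e)=\hat g$. Therefore $\Phi$ is a diffeomorphism, and in
particular $E$ is a Lie group.
\end{proof}

\begin{remark}
The action also satisfies the infinitesimal condition used in \cite{V}. Let
$\hat X\in\hat\g$ lie over $X\in\g$, and let $\hat X^r$ be its right invariant
vector field. Differentiating \eqref{left} and using Cartan's formula, we get
\[
q^*i_{\dot\lambda(X)}\omega-\dot b(X)\cdot\theta=-d\big(\theta(\hat X^r)\big).
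\]
\end{remark}

\begin{example}\label{u2}
The groups $\mathrm U(2)$ and $\mathrm{SO}(3)\times S^1$ are extensions of
$\mathrm{SO}(3)$ by $S^1$ with the same Lie algebra
$\mathfrak{su}(2)\oplus\RR$ and different fundamental groups. So a comparison of
Lie algebras cannot prove Theorem \ref{main}. With $p$ the projection along
$\mathfrak{su}(2)$, both connections are flat. The two extensions are pull-backs
for the same $(M,\omega,\lambda,b)$ and two different flat bundles.
\end{example}

\paragraph{The period group.}
In \cite{V} the sequence \eqref{ext} is introduced with $\Gamma$ equal to the
period group of $\omega$, that is, the group of its integrals over smooth
2--cycles with integer coefficients. It is then applied to the bundle
$\hat G\to G$, for which the period group can be smaller, as in Example \ref{u2}.
Our arguments do not need equality, but the theorem stays true if one insists
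on it.

\begin{proposition}
The extension $\hat G$ of Theorem \ref{main} is also a pull-back of \eqref{ext}
for a bundle over $M'=G\times A\times\RR/\ZZ$ whose curvature has period group
exactly $\Gamma$.
\end{proposition}

\begin{proof}
Let $P'$ be the quotient of $\hat G\times A\times\RR$ by the $\ZZ$-action
generated by $(y,a,t)\mapsto(a^{-1}y,a,t+1)$. It is a principal bundle over $M'$,
with $A$ acting on the first factor. By \eqref{gauge} the form
$\theta+t\,\delta a$ is $\ZZ$-invariant, so it defines a connection $\theta'$ on
$P'$, with curvature $\omega'=\omega+dt\wedge\delta a$. The smooth action
\[
L'_{\hat g}[y,a,t]=[\hat gy,\hat ga\hat g^{-1},t]
\]
extends the principal action, covers a smooth $G$-action on $M'$, and satisfies
$(L'_{\hat g})^*\theta'=b_g\cdot\theta'$. Over the orbit
$G\times\{1\}\times\{0\}$ the bundle $P'$ is $\hat G$. So the last two paragraphs
of the proof of Theorem \ref{main} apply to $L'$, with $y_0=[e,1,0]$.

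For $\gamma\in\Gamma$, the integral of $\omega'$ over the torus
$(t,s)\mapsto(e,\exp s\gamma,t)$ is $\gamma$. That all periods lie in $\Gamma$ is
the classical integrality of the curvature, which we recall. Given a smooth
2--cycle, lift its vertices to $P'$, and then its edges to paths between the
lifted vertices. For each simplex $\sigma$ this gives a loop $\ell_\sigma$, which
differs from the boundary of a smooth lift of $\sigma$ by a loop in $A$. By
Stokes' theorem and \eqref{gauge},
$\int_\sigma\omega'\equiv\int_{\ell_\sigma}\theta'$ modulo $\Gamma$. The right
hand sides cancel in the sum over the cycle.
\end{proof}


\section{Appendix: arbitrary pull-backs}

The lift built in Sect.~\ref{s3} also gives a short proof of the result in the
opposite direction, \cite[Theorem 5.1]{V}, whose central case is in \cite{NV03}.
We return to an arbitrary bundle $(P,\theta)$ over a connected manifold $M$.

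\begin{theorem}
Let a connected Lie group $G$ act smoothly on $M$ by $\lambda$, and smoothly and
linearly on $V$ by $b$. Assume that $\lambda_g^*\omega=b_g\cdot\omega$ and that
$\beta_X=q^*i_{\dot\lambda(X)}\omega-\dot b(X)\cdot\theta$ is exact for all
$X\in\g$. Then $(\lambda,b)$ takes values in $\Diff^{\eq}_{\ex}(M,\omega)$, and
the pull-back $E$ is a Lie group extension of $G$ by $A$ acting smoothly on $P$.
For every $x_0\in M$, its Lie algebra is defined by the cocycle
$(X,Y)\mapsto-\omega(\dot\lambda(X),\dot\lambda(Y))(x_0)$.
\end{theorem}

\begin{proof}
For a smooth path $g_t$ starting at $e$, the isotopy $(\lambda_{g_t},b_{g_t})$
has flux forms $\int_0^tb_{g_s}\cdot\beta_{g_s^{-1}\dot g_s}\,ds$. Their periods
vanish, which proves the first claim.

Identify a neighborhood $U$ of $e$ with a convex neighborhood of $0$ by a chart,
and apply the proof of Theorem \ref{exact} to the paths $t\mapsto tg$, $g\in U$.
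Its formulas depend smoothly on the parameter $g$. We obtain elements
$(g,\chi_g)\in E$ such that $(g,y)\mapsto\chi_g^{\pm1}(y)$ is smooth on
$U\times P$. For $(g_0,\psi_0)\in E$, the map
\[
U\times A\to E,\qquad(g,a)\mapsto(g_0g,\rho(a)\circ\psi_0\circ\chi_g),
\]
is a bundle chart for \eqref{chart}, whichever base point is used there. So the
manifold structure does not depend on $y_0$, and the maps
$((g,\psi),y)\mapsto\psi^{\pm1}(y)$ are smooth on $E\times P$. Under
\eqref{chart}, product and inverse become $(gg',\psi(\psi'(y_0)))$ and
$(g^{-1},\psi^{-1}(y_0))$. Hence they are smooth.

Let $\Theta$ be the pull-back of $\theta$ by $(g,\psi)\mapsto\psi(y_0)$. Left
translation by $(g,\psi)$ multiplies $\Theta$ by $b_g$, and $\Theta_e$ is a
projection onto $V$. If $\hat X,\hat Y\in\Ker\Theta_e$ lie over $X,Y\in\g$, then
$\Theta$ vanishes on their left invariant vector fields, so
\[
\Theta_e([\hat X,\hat Y])=-d\Theta(\hat X,\hat Y)
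=-\omega(\dot\lambda(X),\dot\lambda(Y))(x_0).
\]
The left hand side is the cocycle defined by the complement $\Ker\Theta_e$
of $V$.
\end{proof}


\end{document}
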